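\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\LARGE \bf Resolution of Crunch and Bang\\[0.1in] by a Compact Layer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct flat and open 3+1 dimensional Friedmann-Robertson-Walker cosmologies in eleven-dimensional supergravity that contract to a big crunch and then expand forever from a big bang. Both singularities are regular horizons of one analytic Hausdorff space-time of bounded curvature. Closed time-like curves are confined to a layer between the horizons, which is compact when space is. The flat models are Ricci-flat and can expand like radiation or dust; the open ones carry four-form flux. Conversely, in vacuum such a layer requires flat spatial sections, non-zero NUT charge, and at least seven dimensions.
\end{abstract}

Taub's empty universe appears to begin and end with the collapse of a circle. Misner showed that at each end the metric continues analytically into a stationary region~\cite{misner}. The mechanism is visible already in two dimensions. With $y$ periodic, the substitution $r=\frac12\kappa t^2$, $v=y-\kappa^{-1}\ln t$ gives
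\begin{equation}
-dt^2+\kappa^2t^2dy^2=2\,dr\,dv+2\kappa r\,dv^2 .
\end{equation}
The right side is regular at the horizon $r=0$, beyond which the circle is time-like. If the circle is an extra dimension, a four-dimensional observer sees its collapse as a big bang or crunch. Larsen and Wilczek used this to embed Friedmann-Robertson-Walker (FRW) cosmologies in five-dimensional black holes of string theory~\cite{lw} (see also~\cite{bf}). Their space-times retain the curvature singularity of the black hole, and time is periodic throughout an infinite exterior.

Here we remove both features by twisting the collapsing circle over a negatively curved internal space. The stationary region behind the crunch then has finite width. It ends on a second horizon, which is the big bang of an expanding universe.

\bigskip

The simplest example has seven dimensions. Let $Z$ be a compact surface of curvature $-1$ with area form $\omega$, and let $Y$ be its unit tangent bundle, with connection form $\theta$ normalized by $d\theta=2n\omega$, $n>0$. The line element
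\begin{equation}
ds^2=2\,dr\,\theta-\frac{n^2-r^2}{n^2+r^2}\,\theta^2+(r^2+n^2)\,ds_Z^2+d\vec x^{\,2}
\end{equation}
is Ricci-flat, as we verify below. Its first three terms form the NUT metric with hyperbolic base, which is known to be free of curvature singularities~\cite{nut}. The variable $r$ is a time for $|r|>n$, and the geometry is stationary only for $|r|<n$. Compactification on $Y$ gives the four-dimensional Einstein metric
\begin{equation}
ds_E^2=\sqrt{r^4-n^4}\left(-\frac{r^2+n^2}{r^2-n^2}\,dr^2+d\vec x^{\,2}\right),\qquad |r|>n .
\end{equation}
This describes a flat universe that collapses at $r=-n$ and another that is born at $r=n$. In terms of comoving time $T$ the scale factor behaves as $|T|^{1/3}$ near these points, so the four-dimensional curvature diverges. Far from them it behaves as $|T|^{1/2}$, as for radiation.

\bigskip

Starting from this example we will
\begin{itemize}
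\item obtain other equations of state and, by adding flux, curved spatial sections;
\item establish the global structure of the solutions;
\item determine which of their ingredients are forced;
\item remove the contracting phase, leaving a universe whose entire prehistory is compact.
\end{itemize}

Several earlier constructions come close. Toroidal lifts of FRW models were extended to M-theory in~\cite{fv}. Cornalba and Costa proposed the sequence of contracting, stationary and expanding regions~\cite{cc}. Their higher-dimensional cosmologies have a time-like singularity in the middle region, and their flat model has an unbounded acausal region. The stationary regions of the coset models~\cite{cosets} are also non-compact. Regular S-branes bounce without a singularity~\cite{sbranes,lvp}, in some cases through a stationary region between two horizons~\cite{lvp}, but their transverse spaces are non-compact and inhomogeneous. Finally, the strong energy condition forbids a compact stationary pocket in black holes with $t$--$\phi$ reflection symmetry~\cite{ye}; the twist is what evades this result. The vacuum line elements that we use are known~\cite{nut,highernut}. As far as we know, their use to resolve FRW singularities, the flux solutions, and the converse given below are new.

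Our main result is the following. {\it For $k=0$ and $k=-1$, eleven-dimensional supergravity has analytic, Hausdorff, time-orientable solutions on $\mathbb R_r\times\Sigma_k\times Y_7$, where $\Sigma_k$ is a complete three-space of constant curvature $k$ and $Y_7$ is compact, with these properties.
\begin{enumerate}
\item[(i)] For $r<r_-$ the four-dimensional Einstein metric is an FRW universe contracting from infinite size to a curvature singularity. For $r>r_+$ it is one expanding from a curvature singularity to infinite size.
\item[(ii)] The surfaces $r=r_\pm$ are non-degenerate Killing horizons. All scalar polynomials in the Riemann tensor and the four-form are bounded on the whole space-time.
\item[(iii)] The closed time-like curves fill the layer $r_-<r<r_+$ and meet no other point.
\item[(iv)] The contracting region is causally geodesically complete to the past and the expanding region to the future. An open set of time-like geodesics runs from one to the other.
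\end{enumerate}
For $k=+1$ there are solutions with the same layer and horizons, defined in a neighborhood of the layer.}

\bigskip

Let $Z$ now be any compact K\"ahler-Einstein manifold of real dimension $d=2,4$ or $6$, with Ricci tensor $-g_Z$ and K\"ahler form $\omega$. A product of hyperbolic surfaces will do. The circle bundle $Y$ of its canonical bundle carries a connection form $\theta$ with $d\theta=2n\omega$. The fiber has period $4\pi n$ and is generated by a vector $K$ with $\theta(K)=1$. We take
\begin{equation}
ds^2=2\,dr\,\theta-f\,\theta^2+b^2ds_Z^2+a^2d\Sigma_k^2 ,
\label{ansatz}
\end{equation}
where $f,b,a$ depend only on $r$, and add a flat torus to reach ten or eleven dimensions. The metric is non-degenerate whatever the sign of $f$. Where $f\neq0$ its first two terms equal $dr^2/f-f\theta_s^2$, with $\theta_s=\theta-dr/f$. In the associated frame the Ricci tensor is diagonal. With $V=b^da^3$ its eigenvalues are
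\begin{align}
{\cal R}_\theta&=-\frac{(Vf')'}{2V}-\frac{d\,n^2f}{b^4}, &
{\cal R}_Z&=-\frac{(Vfb'/b)'}{V}-\frac1{b^2}+\frac{2n^2f}{b^4},\nonumber\\
{\cal R}_\Sigma&=-\frac{(Vfa'/a)'}{V}+\frac{2k}{a^2}, &
{\cal R}_r&={\cal R}_\theta+f\left(\frac{d\,n^2}{b^4}-d\,\frac{b''}{b}-3\frac{a''}{a}\right).
\label{ricci}
\end{align}

First set $k=0$, $a=1$ and
\begin{equation}
b^2=r^2+n^2,\qquad f=\frac{P}{b^d},\qquad
P=\sum_{j=0}^{d/2}\binom{d/2}{j}\frac{n^{d-2j}r^{2j}}{1-2j}-2mr .
\label{vacuum}
\end{equation}
The polynomial obeys $rP'-P=-b^d$, and hence $P''=-d\,b^{d-2}$. Substitution gives
\begin{equation}
-V{\cal R}_Z=\frac{rP'-P+b^d}{b^2}=0,\qquad
-V(2{\cal R}_\theta+d\,{\cal R}_Z)=P''+d\,b^{d-2}=0 .
\end{equation}
Also ${\cal R}_\Sigma=0$, and ${\cal R}_r={\cal R}_\theta$ because $b''=n^2/b^3$. The metric is therefore Ricci-flat. Since $P$ is strictly concave and $P(0)>0$, it has exactly two zeros $r_-<0<r_+$, both simple, and it is positive between them.

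Where $f<0$ we write $N=\sqrt{-f}$ and $dt=dr/N$, and denote by $H_N,H_b,H_a$ the logarithmic $t$-derivatives of $N,b,a$. The four-dimensional Einstein metric is
\begin{equation}
ds_E^2=Nb^d\left(-dt^2+a^2d\Sigma_k^2\right),\qquad a_E^2=Nb^da^2 .
\end{equation}
At a simple zero of $f$ the function $N$ vanishes linearly in $t$. Hence $a_E\propto|T|^{1/3}$ there, which is a curvature singularity.

For the vacuum solutions $t$ is conformal time, and $\dot a_E/a_E=H/2$ with $H=H_N+dH_b$. The Raychaudhuri equation $\dot H=-H_N^2-dH_b^2$ then gives the effective equation of state $p=w\rho$:
\begin{equation}
1+3w=\frac{4\,(H_N^2+dH_b^2)}{(H_N+dH_b)^2}.
\end{equation}
At the horizons $w=1$, as in~\cite{lw}. At large $|r|$ we have $f\to-1/(d-1)$ and $H_N/H_b\to0$, so
\begin{equation}
w\to\frac{4-d}{3d}.
\end{equation}
This is radiation for $d=2$ and dust for $d=4$, and both cases fit into ten dimensions with constant dilaton. The limits are the familiar scaling solutions of hyperbolic compactification~\cite{hyperbolic}.

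\bigskip

To curve the spatial sections we take $d=6$ and turn on the four-form
\begin{equation}
F=h'\,dr\wedge\theta\wedge\omega+2nh\,\omega\wedge\omega+\chi'\,dr\wedge{\rm vol}_\Sigma .
\end{equation}
It is closed, since the first two terms are $d(h\,\theta\wedge\omega)$. The squared norms of its three terms are $-E$, $B$ and $X$, where
\begin{equation}
E=\frac{3h'^2}{b^4},\qquad B=\frac{48n^2h^2}{b^8},\qquad X=\frac{f\chi'^2}{a^6}.
\end{equation}
The equation $d{*F}+\frac12F\wedge F=0$ has two independent components. With a suitable orientation, and after integrating one of them, they read
\begin{equation}
(b^2a^3h')'+\frac{16n^2a^3}{b^2}\,h=4n\chi'h,\qquad
\chi'=\frac{6na^3\,(h^2-h_0^2)}{b^6f}.
\label{form}
\end{equation}
We choose the constant $h_0$ to be the value of $h$ at $r_+$, so that $\chi'$ is regular there. The Einstein equations
$R_{MN}=\frac1{12}F_{MPQR}F_N{}^{PQR}-\frac16(B-E+X)g_{MN}$ become
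\begin{align}
\frac{(Vf')'}{2V}&=-\frac{6n^2f}{b^4}+\frac{2E+B+X}{6},\label{feq}\\
\frac{(Vfb'/b)'}{V}&=-\frac1{b^2}+\frac{2n^2f}{b^4}-\frac{B-X}{6},\label{beq}\\
\frac{(Vfa'/a)'}{V}&=\frac{2k}{a^2}+\frac{B-E-2X}{6},\label{aeq}\\
6\frac{b''}{b}+3\frac{a''}{a}&=\frac{6n^2}{b^4}-\frac{\chi'^2}{2a^6}.\label{ray}
\end{align}
If eqs.~\ref{form}--\ref{aeq} hold, the Bianchi identity says that $f^2V^2$ times the difference of the two sides of eq.~\ref{ray} is constant. For a solution regular at a zero of $f$ the constant vanishes. We may therefore omit eq.~\ref{ray}.

We will construct a solution that is regular at one horizon and symmetric about a point inside the layer. Regularity at the other horizon then follows by reflection. For the moment $k$ is a real parameter and $a(r_+)=1$.

The local problem at the horizon is of a standard kind~\cite{bfm}. Put $x=r-r_+$ and
\begin{equation}
\xi=(b,\;a,\;Vf',\;b^2a^3h'),\qquad
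x\,\zeta=(f,\;Vfb'/b,\;Vfa'/a,\;h-h_0).
\end{equation}
As long as $\zeta_1\ne0$, the function $\chi'$ is analytic in $x,\xi,\zeta$. The equations take the form $\xi'=U$ and $x\zeta'=-\zeta+G(\xi)+O(x)$, with analytic right sides. In terms of $\tilde\zeta=\zeta-G(\xi)$, their regular solutions are those of
\begin{equation}
\xi=\xi(0)+\int_0^xU\,ds,\qquad \tilde\zeta=\frac1x\int_0^x s\,\tilde U\,ds ,
\end{equation}
where $U$ and $\tilde U$ are analytic in $s,\xi,\tilde\zeta$ and the parameters. On holomorphic functions in a small disc this is a contraction, locally uniformly in the parameters. Thus $k$ and the horizon values of $b$, $a$, $f'\neq0$, $h$ and $h'$ determine a unique analytic solution on both sides of the horizon. It depends analytically on these data.

In the vacuum background of eq.~\ref{vacuum}, the linearization of eq.~\ref{form} is solved by
\begin{equation}
h=\epsilon\sin(4\varphi+\psi),\qquad \varphi=\arctan(r/n).
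\label{linear}
\end{equation}
As horizon data for the full equations we take those of eqs.~\ref{vacuum} and~\ref{linear} at $r_+(m)$. The functions $f,b,a$ and $\hat h=h/\epsilon$ are then analytic in $(\epsilon^2,k,m,\psi)$. At $\epsilon=k=0$ they reduce to eqs.~\ref{vacuum} and~\ref{linear}, so for small $\epsilon,k,m$ they extend inward past $r=0$ with $f>0$. At a point $r_0$ near zero we demand
\begin{equation}
a'=0,\qquad b'=0,\qquad f'=0,\qquad \hat h=0 .
\label{match}
\end{equation}
At $\epsilon=0$ these conditions hold for $k=r_0=m=\psi=0$. Their Jacobian with respect to $(k,r_0,m,\psi)$ is triangular there, because for $k=0$ we have $a=1$, $b$ is independent of $m$ and $\psi$, and $f$ is independent of $\psi$. The diagonal entries are
\begin{equation}
-\frac{2}{n^6}\int_0^{r_+}b^6\,dr,\qquad \frac1n,\qquad -\frac2{n^6},\qquad 1 ,
\end{equation}
where the first follows by integrating eq.~\ref{aeq}. None vanishes. The implicit function theorem therefore solves eq.~\ref{match} for all small $\epsilon$, with $k,r_0,m,\psi$ analytic in $\epsilon^2$. The same argument works near $\psi=\pi/2$ if the last condition is replaced by $\hat h'=0$; the last diagonal entry is then $-4/n$.

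Eqs.~\ref{form}--\ref{aeq} are invariant under reflection about $r_0$, and separately under $h\to-h$. By uniqueness $f,b,a$ and $\chi'$ are even about $r_0$, while $h$ is odd in the first family and even in the second. All of them thus continue analytically through a second simple zero of $f$, at $r_-=2r_0-r_+$.

It remains to find the sign of $k$. The integral of $V$ times eq.~\ref{aeq} from $r_0$ to $r_+$ has vanishing left side. To leading order eq.~\ref{form} gives $V(E-B)=3(b^2hh')'$, and eq.~\ref{linear} gives $b^2hh'=2n\epsilon^2\sin(8\varphi+2\psi)$. Hence
\begin{equation}
2k\int_0^{r_+}b^6\,dr=\pm\,n\epsilon^2\sin8\varphi_++O(\epsilon^4),
\end{equation}
with the upper sign for odd $h$. Here $\varphi_+$ is evaluated at the positive root of
$P=n^6-3n^4r^2-n^2r^4-\frac15r^6$. This polynomial is positive at $r^2=n^2/4$ and negative at $r^2=n^2/3$. It follows that $\pi/8<\varphi_+<\pi/6$, and so $\sin8\varphi_+<0$. {\it The odd family consists of open universes and the even family of closed ones.} A constant rescaling of $a$ and $\chi$ sets $k=\mp1$.

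\bigskip

We now follow the flat and open solutions to late times; the early times are treated identically. For $r>r_+$ let $H=H_N+dH_b+3H_a$. The Hamiltonian constraint is
\begin{equation}
H^2=H_N^2+dH_b^2+3H_a^2+\frac{d}{b^2}+\frac{d\,n^2N^2}{b^4}+\frac{6|k|}{a^2}+\frac{E+B+|X|}{2}.
\label{constraint}
\end{equation}
Every term is non-negative and $d/b^2$ is positive. Since $H\simeq1/t$ just after the horizon, $H$ stays positive. The Raychaudhuri equation
\begin{equation}
\dot H=-H_N^2-dH_b^2-3H_a^2-\tfrac16\,(2E+B+2|X|)
\end{equation}
then implies $-CH^2\le\dot H\le-H^2/10$ for a constant $C$. Thus $H\le10/t$ and $\int^\infty H\,dt=\infty$.

By eq.~\ref{constraint} all expansion rates and field strengths are $O(H)$, so the solution exists for all $t$. In the comoving frame the Riemann tensor is built from the time derivatives of the expansion rates, from terms quadratic in these rates and $nN/b^2$, and from the spatial curvatures of order $1/b^2$ and $k/a^2$. The field equations and eq.~\ref{constraint} make all of these $O(t^{-2})$. On any bounded interval of $r$ the curvature invariants are bounded, because $Y$ is compact and $\Sigma_k$ is locally homogeneous. This proves (ii).

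For the four-dimensional expansion, let $H_Y=H_N+dH_b$ and ${\cal H}=\dot a_E/a_E=H_a+\frac12H_Y$. Eq.~\ref{constraint} implies
\begin{equation}
6{\cal H}^2>\tfrac12H_Y^2+H_N^2+dH_b^2 .
\end{equation}
So ${\cal H}$ stays positive, and $H=3{\cal H}-\frac12H_Y<5{\cal H}$. Therefore $a_E$ increases without bound, which completes (i).

The nowhere vanishing null vector $\partial_r$ defines a time orientation. A future-directed time-like vector $u$ has $\theta(u)<0$, and where $f\le0$ eq.~\ref{ansatz} then forces $u^r>0$. The maximum and minimum of $r$ on a closed time-like curve must consequently lie in the open layer, and so does the whole curve. Conversely, the orbits of $K$ in the layer are closed and time-like. This proves (iii).

Along a causal geodesic with tangent $u$ and affine parameter $\lambda$, the Kaluza-Klein momentum $q=K\cdot u$ is conserved. So are the magnitudes $J$ and $p$ of the momenta along $Z$ and $\Sigma_k$. Absorbing any torus momentum in the mass $\mu$, we have
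\begin{equation}
\left(\frac{dr}{d\lambda}\right)^2=q^2-fS,\qquad
\theta(u)=\frac{dr/d\lambda-q}{f},\qquad
S=\mu^2+\frac{J^2}{b^2}+\frac{p^2}{a^2}.
\label{geodesic}
\end{equation}
Eq.~\ref{constraint} gives $b\ge1/H\to\infty$, and likewise $a\to\infty$ if $k=-1$; otherwise $a=1$. Thus $S$ is bounded at late times, and $d\lambda\ge c\min(1,N)\,dt$ for some $c>0$.

In the flat case $N$ tends to a positive constant, so $\lambda\to\infty$. In the open case eq.~\ref{ray} gives $(V^{1/9})''\le\frac23n^2b^{-4}\,V^{1/9}$, so $V$ cannot diverge at finite $r$. Since $V\to\infty$, we conclude that $r-r_+=\int N\,dt$ diverges. Because $H_N$ is bounded, $N$ changes by a bounded factor in unit time, and so $\int\min(1,N)\,dt$ diverges as well. Again $\lambda\to\infty$.

Finally, suppose $q>0$ and $q^2$ exceeds the maximum of $fS$ on the layer. Then $dr/d\lambda$ never vanishes, and $\theta(u)=-S/(dr/d\lambda+q)$ is finite at both horizons. These geodesics pass from the contracting to the expanding universe, which proves (iv).

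Not all geodesics get through. Time-like geodesics that approach the crunch with $q\le0$, including the comoving ones, wind infinitely often around the circle in finite proper time, as in Taub-NUT space. Some incompleteness is unavoidable when space is compact. By Hawking's theorem~\cite{hawking}, a space-time obeying the strong energy condition is time-like incomplete if it contains a compact space-like hypersurface without edge whose normals everywhere converge or everywhere diverge. No causality assumption is needed. The theorem applies to every Hausdorff extension of our universes within eleven-dimensional supergravity.

\bigskip

The twist, the extra dimensions and the need for flux when $k\ne0$ are not accidents of the {\it ansatz}. Consider any Ricci-flat metric of the form
\begin{equation}
ds^2=ds_{\cal M}^2+W^2d\Sigma_k^2 ,
\end{equation}
with $W>0$ a function on the Lorentzian manifold ${\cal M}$. Suppose ${\cal M}$ contains a compact connected region $L$ with a free isometric circle action preserving $W$. Suppose the generator $K$ is time-like inside $L$, and the boundary of $L$ is a non-empty union of non-degenerate Killing horizons of $K$. No other symmetry of ${\cal M}$ is assumed. {\it Then $k=0$, the function $W$ is constant on $L$, and the circle bundle $L\to L/S^1$ has non-zero real Euler class. In particular the total dimension is at least seven.}

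Indeed, the Einstein equation along $\Sigma_k$ is $\nabla^2W^3=6kW$. The gradient of an invariant function has no flux through a horizon, whose normal is $K$. Integration over $L$ therefore gives $k=0$. Multiplying by $W^3$ before integrating gives $\int_L(\nabla W^3)^2=0$. This gradient is orthogonal to the time-like vector $K$, so it vanishes. Hence $W$ is constant and $L$ is Ricci-flat.

Next set $f=-K^2$ and $\Omega=-d(K^\flat/f)$, where $K^\flat$ is the one-form dual to $K$. On each horizon $df=2\kappa K^\flat$, with $\kappa\ne0$ constant by the zeroth law. The connection form $-K^\flat/f$ thus equals $-d\ln f/2\kappa$ plus a smooth form near that horizon. It follows that $\Omega$ is smooth up to the boundary and represents a non-zero multiple of the Euler class. Inside $L$, Kaluza-Klein reduction along $K$ gives
\begin{equation}
A^j\nabla^i(f\Omega_{ij})=0,\qquad
\nabla^2\ln f=\frac2fR_{ij}K^iK^j-\frac f2\,\Omega_{ij}\Omega^{ij}.
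\label{komar}
\end{equation}
The first equation holds in vacuum for every $A$ orthogonal to $K$, and the second is an identity.

We now adapt Lichnerowicz's staticity argument~\cite{lich}. If the Euler class vanished, we could write $\Omega=dA$ with $A$ a smooth one-form on $L/S^1$. Integration by parts would give $\int_Lf\,\Omega_{ij}\Omega^{ij}=0$, with no boundary term because $f=0$ there. Since $\Omega$ is orthogonal to $K$, this means $\Omega=0$. Then $\ln f$ is harmonic and has an interior maximum. But $\nabla^2$ is elliptic on invariant functions inside $L$, so $f$ would be constant, a contradiction.

The Euler class is therefore a non-zero element of $H^2(L/S^1;\mathbb R)$. This group vanishes for an interval and for a connected surface with boundary. Hence $\dim{\cal M}\ge4$, and our first example has the least possible dimension.

The second of eqs.~\ref{komar} also excludes $\Omega=0$ in the presence of any matter obeying the strong energy condition, as in~\cite{ye}. So no choice of charges can close off the static exterior of~\cite{lw} by a further horizon.

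\bigskip

The contracting universe can be dispensed with. Take the vacuum solution with $m=0$ and $\Sigma_0=T^3$. In the layer, use the fiber coordinate adapted to $\theta_s$. The reflection $r\to-r$, combined with half a turn of the fiber, is then an isometry without fixed points. It preserves $K$ and hence the time orientation. (For $d\le4$, also reflecting a spectator circle preserves the space-time orientation.) Divide the open layer by this isometry, and attach the region $r\ge r_+$ using eq.~\ref{ansatz}.

The result is an analytic, Hausdorff, Ricci-flat space-time of bounded curvature. It consists of one expanding FRW universe and a compact region whose only boundary is the big bang. This realizes in vacuum gravity the kind of beginning proposed by Gott and Li~\cite{gottli}; for related uses of free involutions see~\cite{fh}.

Such a beginning leaves no boundary conditions to choose. {\it On this space-time every smooth solution of $\nabla^2\Phi=m_0^2\Phi$, with $m_0^2\ge0$, is constant.} To see this, take a Fourier component with $K\Phi=i\nu\Phi$.

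If $\nu\neq0$, the conserved current ${\rm Im}\,\bar\Phi\nabla\Phi$ has flux proportional to $\nu\int|\Phi|^2$ through the horizon. There is no other boundary, so $\Phi$ vanishes on the horizon. If $\nu=0$, integrating $\bar\Phi(\nabla^2-m_0^2)\Phi$ over the compact region shows that $\Phi$ is constant there, and zero if $m_0\ne0$. After subtracting the constant, $\Phi$ again vanishes on the horizon.

Now expand in harmonics on the surfaces of constant $r>0$. Each coefficient $\phi(r)$ obeys
\begin{equation}
(Vf\phi')'+i\nu\,(2V\phi'+V'\phi)=V\left(\frac{\Lambda_1}{b^2}+\Lambda_2+m_0^2\right)\phi ,
\end{equation}
with constants $\Lambda_1,\Lambda_2$. At $r_+$ this equation has a regular singular point with exponents $0$ and $-2i\nu/f'(r_+)$; for $\nu=0$ the second solution is logarithmic. No non-zero solution tends to zero there, so $\phi$ vanishes identically. Transverse traceless perturbations of the four-dimensional metric obey the massless equation. Thus smoothness alone excludes classical gravitational waves at linear order.

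\bigskip

These models are classical and highly symmetric. Rescaling a solution makes its curvature uniformly small in Planck units, but the circle still becomes null at the horizons. Wrapped strings and membranes are light there, and the usual quantum objections to chronology horizons apply~\cite{protection}. We have not treated all metric perturbations and make no claim of stability. The internal space $Z$ grows at late times, so a realistic model would need a mechanism to stop it. We have also not followed the closed universes far from the layer. Whether one of them can recollapse onto a second layer, and so give a cyclic cosmology with every singularity resolved, remains open.

\end{document}
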